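# Linear-Size Reductions for Hereditary Vertex Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many basic graph problems ask for few vertices whose removal establishes a hereditary property. Lewis and Yannakakis showed that all nontrivial problems of this kind are NP-hard, but their reduction from Vertex Cover spends new vertices on every edge. We give a reduction that turns an $n$-vertex instance of Vertex Cover, however dense, into an instance with $O(n)$ vertices. It works for every nontrivial hereditary property.

It follows that none of these problems can be compressed to $O(n^{2-\varepsilon})$ bits unless $\mathsf{NP}=\mathsf{coNP}$. The exponent is optimal. A general bound of this kind was previously known for properties closed under arbitrary subgraphs. The reduction also gives smaller kernels. If the property is defined by forbidden induced subgraphs on at most $h$ vertices, we improve the general bound of $O(k^{h-1})$ vertices to $\tilde O(k^{\lceil h/2\rceil})$ with one-sided error, and obtain $\tilde O(k^{\lceil h/2\rceil+1})$ deterministically. For hitting cliques of size $h$ we give a randomized kernel with $k^{h/2+o(1)}$ vertices, which is subquadratic for triangles.

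**Keywords:** Vertex Deletion, Hereditary Properties, Sparsification, Kernelization

## 1 Introduction

A common way to measure how far a graph is from having some structure is to count the vertices that must be discarded to obtain it. Vertex cover, feedback vertex set and odd cycle transversal arise in this way, as do the distances to cluster graphs, cographs, chordal graphs and perfect graphs. In each case the target property is *hereditary*: it is preserved when vertices are removed.

More formally, let $\Pi$ be a hereditary property. In *$\Pi$-Deletion* we are given a graph $G$ and a number $k$, and ask for a set $S$ of at most $k$ vertices with $G-S\in\Pi$. We call $\Pi$ *nontrivial* if it holds for arbitrarily large graphs and fails for some graph. Lewis and Yannakakis [13] proved that $\Pi$-Deletion is NP-hard for every nontrivial hereditary $\Pi$.

We study how much polynomial-time preprocessing can achieve for this whole family. An instance on $n$ vertices can be stored in $O(n^2)$ bits. Our main question is whether any nontrivial $\Pi$ allows a reduction to $O(n^{2-\varepsilon})$ bits, known as a nontrivial *sparsification*. We also ask how many vertices a kernel needs in terms of $k$. Both questions depend on whether the individual adjacencies of a $\Pi$-Deletion instance can carry independent constraints.

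**Related Work.** The reduction of Lewis and Yannakakis replaces each edge of a Vertex Cover instance by a piece of a forbidden graph. Komusiewicz [12] refined this approach to transfer running-time lower bounds from sparse Vertex Cover instances to all nontrivial hereditary properties. Lund and Yannakakis [14] proved general hardness of approximation. On dense inputs, edge gadgets produce quadratically many vertices, so they do not transfer quadratic bounds on sparsification.

Dell and van Melkebeek [7] proved that Vertex Cover has no compression to $O(k^{2-\varepsilon})$ bits unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$. Fomin and Golovach [8] recently weakened the assumption to $\mathsf{NP}\ne\mathsf{coNP}$ for deterministic compressions. Dell and van Melkebeek extended their bound to $\Pi$-Deletion for every nontrivial $\Pi$ that is closed under the removal of both vertices and edges. This leaves out properties such as being a cograph, claw-free, chordal or perfect. To our knowledge, the general hereditary case has remained open.

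If $\Pi$ is defined by forbidden induced subgraphs on at most $h$ vertices, then $\Pi$-Deletion is a special case of $h$-Hitting Set. The crown-based technique of Abu-Khzam [1] leads to kernels with $O(k^{h-1})$ vertices, which is still the best general bound (see [17]). Better bounds are known for particular properties. For example, Cluster Vertex Deletion has a subquadratic kernel [9] and even one with linearly many vertices [4].

Sheng and Xiao [16] recently re-encoded $h$-Hitting Set with $O(k\log^3k)$ elements and one-sided error. Their output is a new set system, so it does not directly give a kernel for a graph problem. Tian, Pan and Xiao [17] point out this obstacle for vertex deletion and develop graph re-encodings for several *edge* modification problems.

**Our Contribution.** For every nontrivial hereditary $\Pi$ we reduce Vertex Cover on $n$ vertices to $\Pi$-Deletion on $O(n)$ vertices. This settles the sparsification question: unless $\mathsf{NP}=\mathsf{coNP}$, no such problem has a compression to $O(n^{2-\varepsilon})$ or to $O(k^{2-\varepsilon})$ bits. We make no further assumption on $\Pi$, not even decidability.

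The reduction combines two structures. A *trap* expresses a constraint by a single edge. It relies on a few shared vertices, whose deletion would disable all constraints at once. A *selector* expresses a choice among three options. The selectors use up the deletion budget and thereby protect the shared vertices.

For forbidden induced subgraphs on at most $h$ vertices, we obtain a randomized kernel with $\tilde O(k^{\lceil h/2\rceil})$ vertices. This improves the general bound for every $h\ge4$. For instance, it gives $\tilde O(k^2)$ vertices for deletion to cographs or to claw-free graphs. A deterministic version has $\tilde O(k^{\lceil h/2\rceil+1})$ vertices and is an improvement for $h\ge6$. When only the clique $K_h$ is forbidden, we remove the rounding and get $k^{h/2+o(1)}$ vertices. As in [17], our kernels may increase the parameter. We do not know whether the randomized bounds can be achieved deterministically, or whether the rounding can be removed for all properties.

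## 2 Preliminaries

We first fix our notation and then introduce the intermediate problem used in our reductions.

**Graph Terminology.** Graphs are finite and simple. We identify a property with the class of graphs that have it. We write $G+H$ for a disjoint union and $mG$ for $m$ disjoint copies of $G$. For nonadjacent vertices $a,b$, the graph $G+ab$ is obtained by inserting the edge $ab$. A class is *additive* if it is closed under disjoint unions. Two vertex sets are *anticomplete* if they are disjoint and no edge joins them. A graph is *$\mathcal F$-free* if no induced subgraph is isomorphic to a member of $\mathcal F$. The *trace* of a vertex $v$ on a set $Y$ is $N(v)\cap Y$.

We use the Sauer–Shelah lemma (see [11]): if a family has more than $\sum_{i<d}\binom{|Y|}{i}$ subsets of $Y$, then there is a $d$-element set $Y'\subseteq Y$ such that every subset of $Y'$ is the intersection of $Y'$ with a member of the family.

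**Parameterized Terminology.** A *compression* is a deterministic polynomial-time many-one reduction to an arbitrary language, measured by the number of output bits. A *kernel* maps an instance $(G,k)$ in polynomial time to an equivalent instance of the same problem, whose size and parameter are bounded by a function of $k$. A *randomized kernel* always obeys the size bound and always maps no-instances to no-instances. It maps yes-instances to yes-instances with probability at least $2/3$. The notation $\tilde O$ hides factors polylogarithmic in $k$. Hidden constants may depend on $\Pi$ and $h$, and logarithms are binary.

**Formulas and Transversals.** A Boolean circuit with $s$ gates of fan-in two can be expressed with $s$ new variables and $O(s)$ clauses of width at most three. A binary tree of adders tests with $O(n)$ gates whether at most $k$ of $n$ bits are set.

**Definition 1 (Triple Transversal).** An instance of *Triple Transversal* (TT) is a graph $\Gamma$ whose vertices are partitioned into triples $\tau=\{\tau_0,\tau_1,\tau_2\}$. Each triple is either *left* or *right*, and every edge joins a vertex of a left triple to a vertex of a right triple. We ask for an independent set containing one vertex from each triple.

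In the following reduction, clauses of width two cost no triples.

**Lemma 1.** *Let $\varphi$ be a CNF formula with $n$ variables, $m$ clauses of width three and any number of clauses of width one or two. In polynomial time we can construct a TT instance with $O(n+m)$ triples that is a yes-instance if and only if $\varphi$ is satisfiable.*

*Proof.* For each variable $x$, create a triple labelled $x,\neg x,\neg x$. For each clause of width three, and for each of the at most $2n$ distinct unit clauses, create a triple labelled by its literals, repeating a literal if necessary. Two distinct vertices with labels $\ell,\ell'$ are *in conflict* if they lie in the same triple, if $\ell'=\neg\ell$, or if $\neg\ell\vee\neg\ell'$ is a clause. A conflict-free choice of one vertex per triple exists exactly when $\varphi$ is satisfiable.

Now take a left and a right copy of every triple. Join the left copy of $u$ to the right copy of $v$ whenever $u$ and $v$ are in conflict. An independent transversal must choose the same vertex in both copies of each triple. Hence independent transversals correspond to conflict-free choices. ∎

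To pass from one property to another, we need reductions whose soundness rests on finitely many forbidden graphs.

**Definition 2 (Linear encoding).** A *linear encoding* for a hereditary class $\Pi$ consists of a finite set $\mathcal F$ of graphs outside $\Pi$ and a polynomial-time algorithm. The algorithm maps a TT instance $\Gamma$ with $N\ge1$ triples to a pair $(G,k)$ with $k\le|V(G)|=O(N)$ such that:

1. if $\Gamma$ is a yes-instance, then $G-S\in\Pi$ for some $S$ with $|S|\le k$;
2. if $G-S$ is $\mathcal F$-free for some $S$ with $|S|\le k$, then $\Gamma$ is a yes-instance.

Every graph in $\Pi$ is $\mathcal F$-free, so a linear encoding is in particular a reduction from TT to $\Pi$-Deletion.

Lastly, we need a short list of maps that behaves like a random map on few vertices. It comes from standard polynomial hashing, and Appendix A gives the proof.

**Lemma 2.** *Fix $j\ge1$. Given $n$, we can compute in time polynomial in $n$ a list of $O(n)$ maps $\gamma\colon[n]\to[j]$, with repetitions allowed, with the following property. For any distinct $v_1,\dots,v_j\in[n]$, more than $n$ entries of the list satisfy $\gamma(v_i)=i$ for all $i$.*

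## 3 Linear Reductions for All Hereditary Properties

In this section we prove the following two theorems.

**Theorem 3.** *Every nontrivial hereditary class has a linear encoding.*

**Theorem 4.** *Let $\Pi$ be nontrivial and hereditary. Vertex Cover on $n$ vertices reduces in polynomial time to $\Pi$-Deletion on $O(n)$ vertices. Unless $\mathsf{NP}=\mathsf{coNP}$, there is no $\varepsilon>0$ for which $\Pi$-Deletion has a compression to $O(|V(G)|^{2-\varepsilon})$ bits or to $O(k^{2-\varepsilon})$ bits.*

We first establish the existence of traps and selectors. We then combine them for classes that exclude a bipartite graph, and finally reduce the general case to this one. All auxiliary graphs depend only on $\Pi$. They are built into the reduction and need not be computed.

### 3.1 Traps and Selectors

A *pattern* is a graph $Z$ whose vertices are partitioned into a possibly empty *core* $W$ and pairwise anticomplete *parts* $C_1,\dots,C_t$. The graph $Z^{(s)}$ keeps the core and replaces each part by $s$ copies. Each copy has the same internal edges and the same edges to $W$ as the original, and different copies are anticomplete. The pattern is *safe* for $\Pi$ if $Z^{(s)}\in\Pi$ for every $s\ge1$.

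**Definition 3 (Trap).** A *trap* for $\Pi$ is a safe pattern $Z$ with two parts $A,B$, together with vertices $a\in A$ and $b\in B$ such that $Z+ab\notin\Pi$.

**Lemma 5.** *Every hereditary class $\Pi$ that contains all edgeless graphs, but not all graphs, has a trap.*

*Proof.* Suppose that $\Pi$ has no trap. We show that it contains every graph.

Consider a safe pattern with parts $C_1,\dots,C_t$, and let $a\in C_i$ and $b\in C_j$, where $i=j$ is allowed. To *link* $a$ and $b$, we add a new part consisting of a fresh copy of $C_i$, a fresh copy of $C_j$, and an edge between the copies of $a$ and $b$. Both copies keep their edges to the core. All old parts are retained.

We claim that linking preserves safety. Let $G(m,s)$ consist of the core, $s$ copies of each old part and $m$ copies of the new part. We prove by induction on $m$ that $G(m,s)\in\Pi$ for all $s$. For $m=0$ this is the safety of the old pattern.

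For the step, choose one copy of the new part in $G(m+1,s)$ and remove its linking edge. Regard the resulting graph $Y$ as a pattern whose parts are the two halves of that copy, with all other vertices in the core. For every $s'$, the graph $Y^{(s')}$ is an induced subgraph of $G(m,s+2s')$. Thus $Y$ is safe. Since there is no trap, restoring the edge gives a graph in $\Pi$. This proves the claim.

For a graph $H$, let $P(H)$ be the pattern with core $H$ that has, for each $X\subseteq V(H)$, one part consisting of a single vertex with neighborhood $X$. We prove by induction on $|V(H)|$ that $P(H)$ is safe. If $H$ has no vertices, then $P(H)^{(s)}$ is edgeless.

Otherwise, choose $w\in V(H)$, put $H'=H-w$ and fix $s$. In the safe pattern $P(H')$, view the part with neighborhood $N_H(w)$ as a star with no leaves. Linking the center of a star to one of the original parts creates a star with one more leaf. By repeated linking we obtain a safe pattern containing all original parts and a star whose center has trace $N_H(w)$ on $V(H')$ and which has $s$ leaves of each trace $X\subseteq V(H')$.

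Take the core, one copy of this star and $s$ copies of each original part. These vertices induce a graph in $\Pi$. With the center in the role of $w$, this graph is exactly $P(H)^{(s)}$. Since $s$ was arbitrary, $P(H)$ is safe.

In particular, $H\in\Pi$ for every $H$, a contradiction. ∎

We will attach parts of a trap to certain vertices of a selector. To ensure that the two structures do not interfere, the intended solutions must leave these vertices isolated within the selector.

**Definition 4 (Selector).** A *selector* for $\Pi$ consists of a graph $Q$, an integer $\alpha$, sets $U_0,U_1,U_2\subseteq V(Q)$, and a set $T\subseteq V(Q)$ of *terminals* partitioned into $T_0,T_1,T_2$, such that:

1. if $Q[U]\in\Pi$, then $|U|\le\alpha$, and $|U|=\alpha$ implies $U\cap T\ne\varnothing$;
2. for each $i$ we have $|U_i|=\alpha$, $Q[U_i]\in\Pi$ and $U_i\cap T=T_i$, and the vertices of $T_i$ are isolated in $Q[U_i]$.

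The next proof uses the familiar connection between shattering and induced bipartite graphs, as in [3].

**Lemma 6.** *Every hereditary class $\Pi$ that contains all edgeless graphs and excludes some bipartite graph has a selector.*

*Proof.* Let $D\notin\Pi$ be bipartite. By adding isolated vertices, we may assume that both sides have size $d$. Fix $y\ge1$ with $\sum_{i<d}\binom yi<2^y/12$, and let $L$ be sufficiently large in terms of $d$ and $y$.

For a matrix $M\in\{0,1\}^{L\times L}$, let $Q$ consist of three independent sets $I_i=\{i\}\times[L]$ for $i\in\mathbb Z_3$, where $(i,u)$ is adjacent to $(i+1,v)$ exactly when $M_{uv}=1$. The rotation $\rho(i,u)=(i+1,u)$ is an automorphism of $Q$. We choose $M$ so that the following holds.

> $(*)$ For every $i$, every $Y\subseteq V(Q)\setminus I_i$ with $|Y|\le2y$, and every $X\subseteq Y$, the number of vertices in $I_i$ with trace $X$ on $Y$ lies between $L/2^{|Y|+1}$ and $2L/2^{|Y|}$.

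To see that such a matrix exists, choose $M$ uniformly at random and fix $i,Y,X$. Ignore the at most $2y$ vertices $(i,u)$ for which $u$ is the second coordinate of a vertex of $Y$. The adjacencies between the remaining vertices of $I_i$ and $Y$ are given by distinct entries of $M$. By Chernoff's bound, the condition fails with probability $e^{-\Omega(L)}$. There are only polynomially many choices of $i,Y,X$, so $(*)$ holds with positive probability.

We claim that every $U$ with $Q[U]\in\Pi$ and $|U|\ge L$ satisfies, for some $i$,
$$|I_i\setminus U|\le|U\setminus I_i|<2y.\tag{1}$$
Choose $i$ with $|U\cap I_i|\ge L/3$. The first inequality follows from $|U|\ge L$. If the second fails, there is a set $Y\subseteq U\cap I_j$ of size $y$ for some $j\ne i$.

Call $X\subseteq Y$ *frequent* if it is the trace on $Y$ of at least $d$ vertices in $U\cap I_i$. At most $d2^y\le L/6$ vertices of $U\cap I_i$ have an infrequent trace. By $(*)$, the number of frequent sets is therefore at least
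$$\frac{L/6}{2L/2^y}=\frac{2^y}{12}.$$
The Sauer–Shelah lemma gives a $d$-element set $Y'\subseteq Y$ such that each subset of $Y'$ is the trace on $Y'$ of at least $d$ vertices in $U\cap I_i$. As $Y'$ and $I_i$ are independent, $Q[U]$ contains an induced copy of $D$. This contradiction proves (1).

Let $\alpha$ be the largest size of a set inducing a graph of $\Pi$ in $Q$. Then $\alpha\ge L$. After a rotation, some set $U_0$ attaining this maximum satisfies (1) with $i=0$. Put $U_i=\rho^i(U_0)$.

By $(*)$, at least $L/2^{2y+1}$ vertices of $I_0$ have no neighbor in $U_0\setminus I_0$. By (1), fewer than $6y$ vertices of $I_0$ lie outside $U_0$ or inside $U_1\cup U_2$. Since $L$ is large, we can choose a set $T_0\subseteq(I_0\cap U_0)\setminus(U_1\cup U_2)$ of $2y$ vertices that are isolated in $Q[U_0]$. Put $T_i=\rho^i(T_0)$.

Property 2 follows by symmetry. For property 1, a set $U$ of size $\alpha$ with $Q[U]\in\Pi$ misses fewer than $2y$ vertices of some $I_i$, and hence meets $T_i$. ∎

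### 3.2 Properties That Exclude a Bipartite Graph

Throughout this subsection, $\Pi$ is hereditary, contains all edgeless graphs and excludes a bipartite graph. Since $\Pi$ need not be additive, we work inside an additive subclass.

**Lemma 7.** *There is an additive hereditary class $\Pi_0\subseteq\Pi$ containing all edgeless graphs with the following property. For every graph $F\notin\Pi_0$ there are $m_F\ge1$ and $J_F\in\Pi_0$ with $m_FF+J_F\notin\Pi$.*

*Proof.* By Zorn's lemma, the edgeless graphs are contained in a maximal additive hereditary subclass $\Pi_0$ of $\Pi$. Let $F\notin\Pi_0$. The induced subgraphs of the graphs $mF+J$, with $m\ge1$ and $J\in\Pi_0$, form an additive hereditary class that properly contains $\Pi_0$. This class is not contained in $\Pi$. Since $\Pi$ is hereditary, one of the graphs $mF+J$ lies outside $\Pi$. ∎

Apply Lemmas 5 and 6 to $\Pi_0$. We obtain a trap $Z$ with core $W$, parts $A,B$ and vertices $a,b$, and a selector $Q$ with the notation of Definition 4. Let $\mathcal F_0$ consist of $Z+ab$ and all induced subgraphs of $Q$ that are not in $\Pi_0$. Define
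$$\delta=|V(Q)|-\alpha,\qquad m=\sum_{F\in\mathcal F_0}m_F,\qquad c=3m+2m\delta.$$
Let $J\in\Pi_0$ be the disjoint union of the graphs $J_F$ for $F\in\mathcal F_0$, and put
$$\mathcal F=\{m_FF+J: F\in\mathcal F_0\}.$$
This is a finite set of graphs outside $\Pi$. The following algorithm receives a TT instance $\Gamma$ with $N$ triples.

**Encode a transversal instance (AlgEncode)**

1. Start with one copy of $Z[W]$ and one copy $Q_\tau$ of the selector for each triple $\tau$.
2. For every terminal $x$ in the selector of a left triple, add a copy $A_x$ of $A$ in which $x$ plays the role of $a$. For every terminal $x$ in the selector of a right triple, add a copy $B_x$ of $B$ in which $x$ plays the role of $b$. Join each copy to $W$ as in $Z$.
3. For every edge $\tau_i\sigma_j$ of $\Gamma$, insert all edges between $T_i$ in $Q_\tau$ and $T_j$ in $Q_\sigma$. Call the resulting graph $G_1$.
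4. Return $k=cN\delta$ and $G=cG_1+(k+1)J$.

**Lemma 8.** *AlgEncode and $\mathcal F$ form a linear encoding for $\Pi$.*

*Proof.* The algorithm runs in polynomial time. Step 3 creates no vertices, so $k\le|V(G)|=O(N)$. No edge is added inside a selector, so each $Q_\tau$ is an induced copy of $Q$.

Suppose that the vertices $\tau_{i(\tau)}$ form an independent transversal. In each copy of $G_1$, delete from $Q_\tau$ the $\delta$ vertices outside $U_{i(\tau)}$. This uses exactly $k$ deletions. The remaining terminals of $Q_\tau$ are those of $T_{i(\tau)}$, so no edge from step 3 survives. Moreover, these terminals have no remaining neighbor in $Q_\tau$.

What is left of $G_1$ is therefore the disjoint union of the graphs $Q[U_{i(\tau)}\setminus T]$ and an induced subgraph of $Z^{(s)}$ for some $s$. All these graphs belong to $\Pi_0$, as does $J$. By additivity, what is left of $G$ belongs to $\Pi_0\subseteq\Pi$.

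For the other direction, let $|S|\le k$ and let $G-S$ be $\mathcal F$-free. At least one copy of $J$ avoids $S$. By the pigeonhole principle and the definition of $m$, we conclude:

> $(**)$ The graph $cG_1-S$ has no $m$ pairwise anticomplete vertex sets that each induce a member of $\mathcal F_0$.

Call one of the $cN$ selectors *bad* if its vertices outside $S$ induce a graph not in $\Pi_0$, and *good* otherwise. The selectors of left triples, taken over all copies of $G_1$, are pairwise anticomplete. The same holds for right triples. By $(**)$, fewer than $2m$ selectors are bad.

Every good selector contains at least $\delta$ vertices of $S$. Mark exactly $\delta$ of them in each good selector. The number of unmarked vertices of $S$ is at most
$$k-(cN-2m)\delta=2m\delta.$$
Call a copy of $G_1$ *clean* if it contains neither a bad selector nor an unmarked vertex of $S$. At least $c-2m-2m\delta=m$ copies are clean.

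Consider a clean copy. Here $S$ contains no vertex outside the selectors, and each $Q_\tau$ retains exactly $\alpha$ vertices, which induce a graph in $\Pi_0$. By Definition 4, it retains a terminal $x_\tau\in T_{i(\tau)}$ for some $i(\tau)$.

If $\Gamma$ is a no-instance, then $\tau_{i(\tau)}\sigma_{i(\sigma)}$ is an edge for some left triple $\tau$ and right triple $\sigma$. Hence $x_\tau$ and $x_\sigma$ are adjacent. The set $W\cup A_{x_\tau}\cup B_{x_\sigma}$ then avoids $S$ and induces $Z+ab\in\mathcal F_0$. This happens in each of $m$ clean copies, contradicting $(**)$. Thus $\Gamma$ is a yes-instance. ∎

### 3.3 General Properties

It remains to handle classes that contain all bipartite graphs. We add a background graph that occupies all but one of the color classes that $\Pi$ can accommodate. The number $r$ below is a variant of the coloring number of Alekseev [2] and Bollobás and Thomason [5].

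*Proof of Theorem 3.* By Ramsey's theorem, $\Pi$ contains all edgeless graphs or all complete graphs. Complementing $\Pi$, $\mathcal F$ and the output graph preserves Definition 2, so we may assume the former. Let $r\ge1$ be the largest integer such that $\Pi$ contains all $r$-colorable graphs. It exists because $\Pi$ excludes some graph. If $r=1$, Lemma 8 applies, so assume $r\ge2$.

An *extension* of a graph $H$ is a graph $H^+$ that contains $H$ as an induced subgraph and for which $H^+-V(H)$ is $(r-1)$-colorable. Let $\Pi'$ consist of the graphs all of whose extensions belong to $\Pi$.

The class $\Pi'$ is hereditary, since an extension of an induced subgraph of $H$ is an induced subgraph of some extension of $H$. It contains all edgeless graphs, since their extensions are $r$-colorable. It also excludes a bipartite graph: take the graph induced by two color classes of an $(r+1)$-colorable graph outside $\Pi$. By Lemma 8, $\Pi'$ has a linear encoding, with some finite family $\mathcal F'$. For each $F\in\mathcal F'$, fix an extension $F^+\notin\Pi$ and put $R_F=F^+-V(F)$.

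Given $\Gamma$, compute its encoding $(G,k)$ for $\Pi'$ and let $n=|V(G)|\ge k$. For each $F\in\mathcal F'$, take the list of maps $\gamma\colon V(G)\to V(F)$ from Lemma 2. For each entry $\gamma$, add a new copy of $R_F$. Join a vertex $u$ of this copy to $v\in V(G)$ exactly when $u$ and $\gamma(v)$ are adjacent in $F^+$. The resulting graph $G^*$ has $O(n)$ vertices. We show that the output $(G^*,k)$ and the family $\mathcal F=\{F^+:F\in\mathcal F'\}$ satisfy Definition 2.

If $\Gamma$ is a yes-instance, choose $S\subseteq V(G)$ with $|S|\le k$ and $G-S\in\Pi'$. The added vertices induce a disjoint union of $(r-1)$-colorable graphs. Hence $G^*-S$ is an extension of $G-S$ and belongs to $\Pi$.

Now let $\Gamma$ be a no-instance, and let $S\subseteq V(G^*)$ have size at most $k$. Then $G-S$ contains an induced copy of some $F\in\mathcal F'$. More than $n\ge k$ entries of the list for $F$ restrict to an isomorphism from this copy to $F$. For one of these entries, the associated copy of $R_F$ avoids $S$. Together, the two copies induce $F^+$ in $G^*-S$. ∎

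*Proof of Theorem 4.* Express a Vertex Cover instance on $n$ vertices by one variable per vertex, one clause of width two per edge, and a circuit of size $O(n)$ for the cardinality bound. Lemma 1 gives a TT instance with $O(n)$ triples. Theorem 3 turns it into an instance $(G,k)$ of $\Pi$-Deletion with $k\le|V(G)|=O(n)$.

By the Nemhauser–Trotter theorem [15], a Vertex Cover instance with parameter $\kappa$ can first be reduced to $O(\kappa)$ vertices. Either compression in the statement would thus compress Vertex Cover to $O(\kappa^{2-\varepsilon})$ bits. By the result of Fomin and Golovach [8, Theorem 4 and Corollary 16], which uses the composition of [7], such a compression implies $\mathsf{NP}=\mathsf{coNP}$. ∎

## 4 Improved Kernels for Forbidden Induced Subgraphs

We now use linear encodings to obtain upper bounds.

**Theorem 9.** *Let $h\ge3$, and let $\Pi$ be the class of $\mathcal H$-free graphs, where every graph in $\mathcal H$ has at most $h$ vertices. Then $\Pi$-Deletion has a randomized kernel with $\tilde O(k^{\lceil h/2\rceil})$ vertices and a deterministic kernel with $\tilde O(k^{\lceil h/2\rceil+1})$ vertices.*

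**Theorem 10.** *For every $h\ge3$, deletion to $K_h$-free graphs has a randomized kernel with $k^{h/2+o(1)}$ vertices.*

If $\Pi$ is trivial or $k\le1$, we can solve the instance in polynomial time, so we exclude these cases. List the vertex sets of all induced copies of forbidden graphs. The task is to hit these sets with at most $k$ vertices. The sunflower kernel [6, Section 2.6] gives in polynomial time an equivalent Hitting Set instance $([n],\mathcal E,k)$ with sets of size at most $h$ and $n,|\mathcal E|=O(k^h)$. Both proofs start from this instance.

### 4.1 Arbitrary Forbidden Graphs

The idea of describing a small hitting set by hashed Boolean variables is due to Sheng and Xiao [16]. We need a particular form of the resulting clauses, so we include a proof.

**Lemma 11.** *Given $([n],\mathcal E,k)$ as above, positive integers $\beta,\lambda=O(k)$ and a map $g\colon[n]\to[\beta]$, we can construct in polynomial time a CNF formula $\varphi=\varphi_0\wedge\varphi_1$ with the following properties.*

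1. *The formula has $\tilde O(\beta\lambda^3)$ variables, and $\varphi_0$ consists of $\tilde O(\beta\lambda^3)$ clauses of width at most three.*
2. *There are $\tilde O(\lambda)$ groups of $\tilde O(\beta\lambda)$ variables each, such that every clause of $\varphi_1$ consists of at most $h$ negated variables from one group.*
3. *If $\varphi$ is satisfiable, then $\mathcal E$ has a hitting set of size at most $k$.*
4. *If $\mathcal E$ has a hitting set of size at most $k$ with at most $\lambda$ elements in each set $g^{-1}(i)$, then $\varphi$ is satisfiable.*

*Proof.* Put $\ell=\lceil\log(n+1)\rceil$, and let $\mathcal P$ consist of the first $h\lambda\ell$ primes. Both $|\mathcal P|$ and $\max\mathcal P$ are $\tilde O(\lambda)$.

For each $i\in[\beta]$, create a *bucket* with $\lambda$ slots. Each slot consists of $\ell$ variables and stores a number, where zero means empty. For $p\in\mathcal P$ and $0\le j<p$, introduce a variable $z_{p,i,j}$. The variables with the same $p$ form a group.

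The formula $\varphi_0$ states that at most $k$ slots are nonempty. It also states that $z_{p,i,j}$ is true exactly when no nonempty slot of bucket $i$ stores a number congruent to $j$ modulo $p$. Each variable $z_{p,i,j}$ is computed by a circuit with $\tilde O(\lambda)$ gates, which gives property 1.

For every $e\in\mathcal E$ and $p\in\mathcal P$, the formula $\varphi_1$ contains the clause
$$\bigvee_{v\in e}\neg z_{p,\,g(v),\,v\bmod p}.\tag{2}$$
This gives property 2. For property 4, store each element $v$ of the hitting set in bucket $g(v)$ and leave all other slots empty.

For property 3, take a satisfying assignment, and let $S$ be the set of all $v\in[n]$ that are stored in bucket $g(v)$. Then $|S|\le k$. Suppose that $S$ misses some $e\in\mathcal E$. Consider the differences $v-u$, where $v\in e$ and $u$ is stored in a nonempty slot of bucket $g(v)$. There are at most $h\lambda$ of them. Each is nonzero and has absolute value below $2^\ell$, so it has fewer than $\ell$ prime divisors. Some $p\in\mathcal P$ therefore divides none of them. For this $p$, clause (2) is false, a contradiction. ∎

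We use two choices of parameters.

- In the *deterministic setting*, $\beta=1$ and $\lambda=k$. Then $\varphi$ is equivalent to the input.
- In the *randomized setting*, $\beta=k$, $\lambda=\lceil\log k\rceil+4$ and $g$ is uniformly random. A fixed set of size at most $k$ has $\lambda$ or more elements in some $g^{-1}(i)$ with probability at most $k\binom k\lambda k^{-\lambda}\le k/\lambda!\le1/16$. Thus a yes-instance gives a satisfiable formula with probability at least $15/16$, and a no-instance never does.

**Re-encode the instance (AlgKernel)**

1. Construct the formula $\varphi$ of Lemma 11.
2. For every nonempty set $Y$ of at most $\lceil h/2\rceil$ variables from one group, add a variable $z_Y$. Require it to equal the conjunction of $Y$, using $O(1)$ auxiliary variables and clauses of width at most three.
3. For each clause of $\varphi_1$ with at least two variables, split its variables into nonempty sets $Y,Y'$ of size at most $\lceil h/2\rceil$. Replace the clause by $\neg z_Y\vee\neg z_{Y'}$.
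4. Apply Lemma 1 and then the linear encoding for $\Pi$.

*Proof of Theorem 9.* Steps 2–4 preserve the answer and take polynomial time. After step 3, every clause of $\varphi_1$ has width at most two. The number of variables and of clauses of width three is
$$\tilde O\big(\beta\lambda^3+\lambda(\beta\lambda)^{\lceil h/2\rceil}\big).$$
By Lemma 1 and Theorem 3, the same bound holds for the number of output vertices. In the randomized setting it is $\tilde O(k^{\lceil h/2\rceil})$. In the deterministic setting it is $\tilde O(k^3+k^{\lceil h/2\rceil+1})=\tilde O(k^{\lceil h/2\rceil+1})$, since $h\ge3$. ∎

### 4.2 Cliques

The rounding in Theorem 9 comes from splitting each clause in two. When $K_h$ is forbidden, we can instead represent a whole clause by one clique. The following lemma lets us place these cliques on few vertices.

**Lemma 12 ([7], Packing Lemma).** *Fix $h\ge3$. Given $t$, we can construct in time polynomial in $t$ a graph $P$ on at most $t^{1/2+o(1)}$ vertices and a partition of its edges into $t$ copies of $K_h$, such that $P$ contains no other copy of $K_h$.*

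*Proof of Theorem 10.* Construct $\varphi$ in the randomized setting. Let $q=\tilde O(k)$ be twice its number of variables. By repeating literals, write each clause as an ordered tuple of exactly $h$ literals. Apply Lemma 12 with $t=q^h$, and order the vertices of each of the $t$ cliques arbitrarily.

Label every vertex of $P$ independently with one of the $q$ literals, chosen uniformly. A clique *represents* a clause if its tuple of labels equals that clause. For a fixed clause, let $X$ be the number of cliques representing it. Then $\mathbb E[X]=tq^{-h}=1$. Distinct cliques share at most one vertex, and each clique meets at most $h|V(P)|$ others. Summing over equal, disjoint and intersecting pairs of cliques gives
$$\mathbb E[X^2]\le tq^{-h}+t^2q^{-2h}+th|V(P)|q^{-(2h-1)}=2+h|V(P)|q^{1-h}.$$
This is $O(1)$, because $|V(P)|\le q^{h/2+o(1)}$ and $h/2<h-1$. Hence $\Pr[X>0]\ge\mathbb E[X]^2/\mathbb E[X^2]=\Omega(1)$.

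Take $O(\log q)$ disjoint, independently labelled copies of $P$. With probability at least $15/16$, each of the at most $q^h$ clauses is represented. If this fails, return the no-instance $(K_h,0)$. Otherwise, keep the edges of one representing clique per clause and discard all other edges. Call the resulting graph $P'$. By Lemma 12, the chosen cliques are its only copies of $K_h$.

It remains to make the deletions consistent with an assignment. For a variable $x$, let $v_1,\dots,v_\nu$ be the vertices of $P'$ labelled $x$ or $\neg x$. Add a cycle with positions $0,\dots,4\nu+3$. Put $v_i$ at position $4i$ if its label is $x$, and at position $4i+1$ otherwise. Fill all other positions with new vertices. Complete each cycle edge to a copy of $K_h$ with $h-2$ private new vertices. Add $2\nu+2$ to the budget $k'$, which is initially zero.

Vertices of $P'$ are at distance at least three along each cycle. Consequently, the only new copies of $K_h$ are those built on cycle edges. The graph has $O(|V(P')|+q)\le k^{h/2+o(1)}$ vertices.

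The gadgets of different variables are vertex-disjoint. The gadget of $x$ has $4\nu+4$ cliques, and each vertex lies in at most two of them. Hitting them therefore requires $2\nu+2$ vertices. With exactly this many, we must choose all even positions or all odd positions.

Interpret the even positions as setting $x$ to true. The sets of size at most $k'$ that hit all gadget cliques then correspond exactly to truth assignments. Such a set contains a vertex of $P'$ precisely when its label is true. It thus hits all cliques of size $h$ in $P'$ if and only if the assignment satisfies $\varphi$.

No-instances are always preserved, and yes-instances are preserved with probability at least $7/8$. ∎

## Appendix A: Proof of Lemma 2

We compose polynomial fingerprinting with $j$-wise independent hashing [10]. By Bertrand's postulate, there is a prime $q\ge\max\{n^{1/(j+1)},j^3\}$ with $q^{j+1}=O(n)$. Assign distinct polynomials $f_v$ of degree at most $j$ over $\mathbb F_q$ to the elements $v\in[n]$. Fix a map $\pi\colon\mathbb F_q\to[j]$ under which every value has at least $\lfloor q/j\rfloor\ge q/(2j)$ preimages.

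For every $x\in\mathbb F_q$ and every polynomial $g$ of degree less than $j$, put the map
$$\gamma_{x,g}(v)=\pi\big(g(f_v(x))\big)$$
on the list $4(2j)^j$ times. The list has $4(2j)^jq^{j+1}=O(n)$ entries.

Fix distinct $v_1,\dots,v_j$. Two of the values $f_{v_i}(x)$ coincide for at most $j\binom j2\le q/2$ choices of $x$. For every other $x$ and uniformly random $g$, the values $g(f_{v_i}(x))$ are independent and uniform. Hence at least a $\frac12(2j)^{-j}$ fraction of the entries satisfy $\gamma(v_i)=i$ for all $i$. Their number is at least $2q^{j+1}>n$. ∎
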